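\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Cs}{C^\infty_{c,\sigma}}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Instability under localized perturbations]{Nonlinear instability for the Navier-Stokes equations under localized perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that a spectrally unstable steady flow of a viscous incompressible fluid is destabilized by a single small vortex. Arbitrarily small multiples of one smooth compactly supported field, suitably placed, grow in the optimal time to a fixed amplitude on a ball of fixed radius. This gives nonlinear instability from any Sobolev norm to any other, $L^1$ and $L^\infty$ included. The result holds in every dimension on the torus, bounded and exterior domains, the whole space, the half space and pipes. The steady flow need not decay or be periodic.
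\end{abstract}

\maketitle

\section{Introduction}

The stability of a steady viscous flow is usually decided by computing the spectrum of the linearized Navier-Stokes operator. To justify this practice one must show that unstable spectrum produces growth in the nonlinear equations. Sattinger \cite{Sat} did so in $L^2$ for bounded domains, Yudovich \cite{Yud} in $L^q$ with $q\ge n$, and Friedlander, Strauss and Vishik \cite{FSV} in $H^s$. Flows past an obstacle with an unstable eigenvalue were treated by Sazonov \cite{Saz} and by Galdi and Neustupa \cite{GN}. The abstract theorems of Henry \cite[Theorem 5.1.5]{Hen} and Shatah and Strauss \cite{SS} need no spectral gap, but they measure the data and the solution in one and the same norm; see the discussion in \cite{GTZ}.

The closest earlier result is due to Friedlander, Pavlovi\'c and Shvydkoy \cite{FPS}. On the torus, a bounded domain or $\R^n$, they proved that unstable spectrum in $L^p$ implies nonlinear instability in the same $L^p$, for $1<p<\infty$. On a finite domain the spectrum is discrete, and their data are small in $C^\infty$. On $\R^n$ their data are approximate eigenfunctions, which may be spread over larger and larger regions. The resulting bound $\|v\|_p\ge c$ then leaves open the possibility that the perturbation stays negligible at every point. Moreover, a loss of existence is counted there as instability. Sharper information is available when explicit modes can be superposed into wave packets, as for shear layers at small viscosity \cite{Gre,BG} and periodic dispersive waves \cite{JLL}. A general bounded flow has no such modes.

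In this paper we show that unstable spectrum in any one $L^p$ makes a perturbation of fixed shape and arbitrarily small size reach order one \emph{pointwise}, while the solution is still regular. The unstable growth rate does not depend on $p$, and it determines the escape time to leading order. The main gain is on unbounded domains, where the unstable spectrum may be entirely essential. For $n\le3$ we also prove instability in the energy norm on an arbitrary open set, and local instability if that set and the flow are periodic.

As in \cite{FPS}, the nonlinear step is a bootstrap, but we run it in $L^\infty$. The work lies in showing that the growth rate in $L^\infty$, the growth rate in $L^p$ and the growth rate of a localized vortex all coincide, in spite of the nonlocal pressure. We do this by commuting the resolvent with slowly varying functions, an idea taken from Sj\"ostrand's proof of the Wiener lemma \cite{Sj}; compare the theorem of Hempel and Voigt \cite{HV} on Schr\"odinger operators. The Stokes estimate that we need is a weighted relative of the $L^\infty$ estimates of Abe and Giga \cite{AG,Abe}, and is proved here directly.

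\section{Notation and Formulation}

Let $n\ge2$ and scale the viscosity to one. Let $U$ be a steady solution of the forced Navier-Stokes equations in $\Omega$, with $U$ and $\nabla U$ bounded. A perturbation $v$ of $U$ vanishes on $\partial\Omega$ and satisfies
\begin{equation}\label{NS}
\partial_tv=Av-\PP\nabla\cdot(v\otimes v),\qquad A=S+\PP\nabla\cdot M .
\end{equation}
Here $\PP$ is the Leray projector, $S=\PP\Delta$ is the Stokes operator, and $Mv=-U\otimes v-v\otimes U$.

We write $\Cs$ for the smooth divergence free fields with compact support in $\Omega$, and $L^p_\sigma$ for their closure in $L^p$. The norms of $L^p$ and $W^{s,p}$ are $\|\cdot\|_p$ and $\|\cdot\|_{s,p}$. Transposes, denoted by a prime, refer to the bilinear pairing $(f,g)=\int f\cdot g$. We put $\jb y=1+|y|$. Fields that vanish on $\partial\Omega$ are extended by zero.

\begin{definition}
We call $\Omega$ \emph{standard} if it is $\T^n$, $\R^n$, a half space, a smooth bounded or exterior domain, or a pipe $\R\times D$ with $D\subset\R^{n-1}$ a smooth bounded domain (an interval if $n=2$).
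\end{definition}

For $\kappa>0$ let $\Sigma=\{z:|z|\ge\kappa,\ |\arg z|\le 3\pi/4\}$. Constants may depend on $\kappa$, $\Omega$ and $U$. We use the following known facts; see \cite{FS}, and \cite{FR,AW} for pipes. On the torus they follow from the multiplier theorem.

\begin{proposition}\label{stokes}
Let $\Omega$ be standard and $1<p<\infty$. Then $\PP$ is bounded on $L^p$. The operator $S$ in $L^p_\sigma$, with domain $W^{2,p}\cap W^{1,p}_0\cap L^p_\sigma$, has spectrum in $(-\infty,0]$, and its transpose is the Stokes operator in $L^{p'}_\sigma$. The resolvents for different $p$ are consistent, and $\psi=(z-S)^{-1}\PP f$ satisfies
\[
|z|\,\|\psi\|_p+|z|^{1/2}\|\nabla\psi\|_p+\|\psi\|_{2,p}\le C\|f\|_p,\qquad z\in\Sigma .
\]
\end{proposition}

Thus $A$, with the domain of $S$, generates consistent analytic semigroups on the spaces $L^p_\sigma$. The growth bound on $L^p_\sigma$ equals
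\[
\lambda_p=\sup\{\re z: z\text{ is in the spectrum of $A$ on }L^p_\sigma\}.
\]
Put $K(t)=e^{tA}\PP\nabla\cdot$. By a solution of \eqref{NS} we mean a solution of
\begin{equation}\label{mild}
v(t)=e^{tA}v_0-\int_0^tK(t-s)(v\otimes v)(s)\,ds .
\end{equation}
We call it \emph{regular} on $[0,T]$ if it is bounded and belongs to $C([0,T];L^p_\sigma)$ for all $1<p<\infty$. Solutions in $C([0,T];L^q_\sigma)$, $q>n$, are unique by the usual argument.

Fix any real $\chi\in C_c^\infty(B(0,1))$ with $\int\chi=1$, and let $\chi_r=r^{-n}\chi(\cdot/r)$. For $j<l$ define the vortex
\[
\phi=\nabla\cdot\Phi=(\partial_l\chi_r)\,e_j-(\partial_j\chi_r)\,e_l,\qquad \Phi=\chi_r\,(e_j\otimes e_l-e_l\otimes e_j).
\]
Its translate $\phi_y=\phi(\cdot-y)$ belongs to $\Cs$ for $y$ in the set $\Omega_r$ of points of $\Omega$ at distance more than $r$ from $\partial\Omega$. Our main result is the following.

\begin{theorem}\label{main}
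Let $\Omega$ be standard, and suppose that $\lambda_p>0$ for one $p\in(1,\infty)$. Then $\lambda=\lambda_p$ is the same for all $p\in(1,\infty)$. For every sufficiently small $r$ there are indices $j<l$, constants $c,\rho>0$, and sequences $\epsilon_k\to0^+$, $y_k\in\Omega_r$ and
\[
t_k=(\lambda^{-1}+o(1))\log(1/\epsilon_k)
\]
with the following property. The solution $v_k$ with data $\epsilon_k\phi_{y_k}$ is regular on $[0,t_k]$, and
\begin{equation}\label{escape}
a_k\cdot v_k(x,t_k)\ge c\qquad\text{for all }x\in B(x_k,\rho),
\end{equation}
for some unit vector $a_k$ and some ball $B(x_k,\rho)\subset\Omega$.
\end{theorem}

The data tend to zero in every $W^{s,p}$ with $s\in\R$ and $1\le p\le\infty$. Testing \eqref{escape} against a bump function bounds $v_k(t)$ from below in all of these norms, for $t$ near $t_k$. In particular $U$ is $(L^q,L^p)$ unstable in the sense of \cite{FPS} for every $q>n$ and every $1\le p\le\infty$. In Section \ref{stab} we show that the time $t_k$ is optimal.

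On an arbitrary open set the $L^p$ theory is not available, and we define $A$ on $L^2_\sigma$ by its quadratic form. We call $(\Omega,U)$ \emph{periodic} if both are invariant under a lattice $\mathcal L$ of translations and $\Omega$ lies within a bounded distance of $\mathcal L$. Examples are plane parallel flows in a layer, and any flow in a bounded set, for which $\mathcal L=\{0\}$.

\begin{theorem}\label{general}
Let $n\le3$, let $\Omega\subset\R^n$ be any open set, and suppose that $\lambda_2>0$. There are $c>0$, times $t_k$, and solutions $v_k\in C([0,t_k];L^2_\sigma\cap L^4)$ with $v_k(0)\in\Cs$ and $\|v_k(0)\|_{1,2}\to0$, such that
\begin{itemize}
\item[(i)] $\|v_k(t_k)\|_2\ge c$;
\item[(ii)] if $(\Omega,U)$ is periodic, $(v_k(t_k),\psi)\ge c$ for one fixed $\psi\in\Cs$.
\end{itemize}
\end{theorem}

Part (i) follows the classical scheme of \cite{Hen}. Part (ii) again gives a lower bound in every $L^p$.

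\section{The Stokes resolvent}

In Sections 3--5 the domain is standard. We first show that the gradient of the Stokes resolvent has an integrable tail, with a little to spare. A polynomial loss in $z$ will do no harm.

\begin{lemma}\label{tail}
Let $z\in\Sigma$, $x\in\Omega$, $f\in C_c^\infty(\Omega\cap B(x,1))$ and $\psi=(z-S)^{-1}\PP f$. Then
\begin{equation}\label{T}
\int_\Omega\jb{x-y}^{1/2}|\nabla\psi(y)|\,dy\le C|z|^2\|f\|_{C^4}.
\end{equation}
\end{lemma}

\begin{proof}
For the torus and bounded domains this follows from Proposition \ref{stokes} with $p=2$.

\emph{The whole space.} Here $\psi=E_z*f$, where $E_z=N_zI+z^{-1}\nabla^2(N_0-N_z)$ and $N_z$ is the fundamental solution of $z-\Delta$. We have $E_z(y)=|z|^{n/2-1}E_{z/|z|}(|z|^{1/2}y)$. For $|z|=1$ the kernels $E_z$ and $\nabla E_z$ are locally integrable, and at infinity they are $O(|y|^{-n})$ and $O(|y|^{-n-1})$. Hence, for $z\in\Sigma$,
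\begin{equation}\label{E}
\int\jb y^{1/2}|\nabla E_z|\,dy\le C,\qquad |\nabla^m(E_z*f)(y)|\le C_m\jb{x-y}^{-n}\|f\|_{C^m}.
\end{equation}
The first bound gives \eqref{T}.

\emph{Exterior domains.} Let $B$ be a ball centered at $0$ that contains $\R^n\setminus\Omega$. Suppose first that $g\in L^2$ is supported in $2B$, and let $w=(z-S)^{-1}\PP g$. Normalize the pressure $\pi$ to have mean zero on $\Omega\cap2B$. Extended by zero, $w$ is divergence free and solves $(z-\Delta)w+\nabla\pi=g+\tau$ in $\R^n$. Here $\tau$ is a measure on $\partial\Omega$ with density at most $C(|\nabla w|+|\pi|)$. By Proposition \ref{stokes} and the trace theorem its mass is at most $C\|g\|_2$. Since $w=E_z*(g+\tau)$, we obtain
\begin{equation}\label{ext}
\int\jb y^{1/2}|\nabla w|\,dy\le C\|g\|_2 .
\end{equation}
Now let $\tilde\psi=E_z*f$. Then $\tilde\psi=\nabla\cdot\Theta$ for the antisymmetric tensor
\[
\Theta_{jl}(y)=\int_0^1s^{n-2}\big(y_l\tilde\psi_j(sy)-y_j\tilde\psi_l(sy)\big)\,ds .
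\]
Put $b=\nabla\cdot(\zeta\Theta)$, where $\zeta\in C_c^\infty(2B)$ equals one on $B$. The field $\tilde\psi-b$ is in the domain of $S$, and therefore
\[
\psi=\tilde\psi-b+(z-S)^{-1}\PP(z-\Delta)b .
\]
By \eqref{E}, $\|b\|_{C^2}\le C\jb x^{-n}\|f\|_{C^3}$. Now \eqref{T} follows from \eqref{E}, \eqref{ext} and $\jb{x-y}\le\jb x\jb y$.

\emph{The half space $y_n>0$.} Let $\tilde f$ be the sum of $f$ and its mirror image, and $\tilde\psi=E_z*\tilde f$. By \eqref{E}, $\tilde\psi$ obeys the bound \eqref{T}. Its boundary value is tangential, say $-(h,0)$. The function $h_1=(1-\Delta_{y'})^2h$ satisfies, again by \eqref{E},
\[
\int_{\R^{n-1}}\jb{x-(y',0)}^{1/2}|h_1(y')|\,dy'\le C\|f\|_{C^4}.
\]
Take the Fourier transform in $y'$ and put $\omega=(z+|\xi|^2)^{1/2}$. Direct substitution shows that $\psi=\tilde\psi+w$, where
\[
\hat w=e^{-\omega y_n}(\hat h,0)+\frac{\omega+|\xi|}{z}\,\frac{i\xi\cdot\hat h}{|\xi|}\,\big(e^{-|\xi|y_n}-e^{-\omega y_n}\big)\,(i\xi,-|\xi|).
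\]
Corresponding to the two terms, $\nabla w=(k_1+k_2)*h_1$, with convolution in $y'$. On $\Sigma$, both $\re\omega$ and $|\omega|$ are comparable to $|z|^{1/2}+|\xi|$. Hence
\begin{align*}
|\partial_\xi^\alpha\hat k_1|&\le C_\alpha|z|^{1/2}\jb\xi^{-3-|\alpha|}e^{-cy_n},\\
|\partial_\xi^\alpha\hat k_2|&\le C_\alpha\jb\xi^{-2}|\xi|^{-|\alpha|}\big(|\xi|^2e^{-|\xi|y_n/2}+|\xi|e^{-cy_n}\big).
\end{align*}
Decompose dyadically in $\xi$ and integrate by parts. The part of $k_2$ with $|\xi|\sim2^\nu$ has norm in $L^1(\Omega,\jb y^{1/2}dy)$ at most $C2^{\nu/2}$ for $\nu\le0$, and at most $C2^{-\nu}$ for $\nu>0$. The norm of $k_1$ is at most $C|z|^{1/2}$. Summing, we obtain \eqref{T}.

\emph{Pipes.} We use the Saint-Venant argument familiar from \cite{LS}. Assume $x_1=0$, and let $I(s)=\int_{|y_1|>s}(|\psi|^2+|\nabla\psi|^2)$. For $s\ge1$ let $\zeta(y_1)$ increase linearly from $0$ at $|y_1|=s$ to $1$ at $|y_1|=s+1$, and be constant elsewhere. The flux of $\psi$ through each cross section is zero. So on each of the two slices $s<|y_1|<s+1$ we can solve $\nabla\cdot b=\nabla\zeta\cdot\bar\psi$ with $b\in W^{1,2}_0$ and $\|b\|_{1,2}\le C\|\psi\|_{L^2(\mathrm{slice})}$. Test the equation for $\psi$ against $\zeta\bar\psi-b$. Since $|za_1+a_2|\ge c(a_1+a_2)$ for $a_1,a_2\ge0$, this gives
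\[
I(s+1)\le C|z|\,\big(I(s)-I(s+1)\big).
\]
Therefore $I(s)\le Ce^{-cs/|z|}\|f\|_2^2$. Applying the Cauchy-Schwarz inequality on each slice gives \eqref{T}.
\end{proof}

Let $G_z=(z-S)^{-1}\PP\nabla\cdot$, defined as the transpose of $-\nabla(z-S)^{-1}\PP$. Then $\|G_z\|_{L^p\to L^p}\le C|z|^{-1/2}$. For $4n\le q<\infty$ we also have
\begin{equation}\label{holder}
\|G_zF\|_{C^{1/2}}\le C_q|z|^{-1/8}\|F\|_q ,
\end{equation}
and $G_zF$ vanishes on $\partial\Omega$. Indeed, $(G_z-G_{2z})F=z(z-S)^{-1}G_{2z}F$ has $L^q$ norm at most $C|z|^{-1/2}\|F\|_q$ and $W^{2,q}$ norm at most $C|z|^{1/2}\|F\|_q$. By the Gagliardo-Nirenberg inequality it obeys \eqref{holder}. It remains to sum over $z,2z,4z,\dots$.

\begin{lemma}\label{point}
There is $\theta=\theta(n)\in(0,1)$ such that, for $z\in\Sigma$, $x\in\Omega$ and every bounded $F$ that lies in some $L^p$ with $1<p<\infty$,
\[
\|G_zF\|_{C^{1/4}(B(x,1/2))}\le C|z|^{-1/16}\sup_y\jb{x-y}^{-\theta}|F(y)| .
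\]
\end{lemma}

\begin{proof}
Suppose first that $|F|\le1$ and that $F$ is supported where $R\le\jb{x-y}<2R$, with $R\ge1$. Let $u=G_zF$. By \eqref{holder} and Lemma \ref{tail},
\begin{equation}\label{two}
\|u\|_{C^{1/2}}\le C_q|z|^{-1/8}R^{n/q},\qquad |(u,f)|\le C|z|^2R^{-1/2}\|f\|_{C^4}
\end{equation}
for $f\in C_c^\infty(\Omega\cap B(x,1))$. Let $x'\in B(x,1/2)$ and $0<h<1/2$. If $B(x',h)\subset\Omega$, compare $u(x')$ with its mollification at scale $h$. Otherwise $u$ vanishes at a point of that ball. In either case
\[
|u(x')|\le C_q|z|^2\big(h^{1/2}R^{n/q}+h^{-n-4}R^{-1/2}\big).
\]
With $\gamma=1/(8n+32)$ and $h=R^{-2\gamma}/4$, the right side is at most $C_q|z|^2R^{n/q-\gamma}$. Interpolation with the first bound in \eqref{two} gives
\[
\|u\|_{C^{1/4}(B(x,1/2))}\le C_q|z|R^{n/q-\gamma/2}.
\]
The geometric mean of this bound and the first bound in \eqref{two}, with weights $1/18$ and $17/18$, is $C_q|z|^{-1/16}R^{n/q-\gamma/36}$. For $\theta=\gamma/144$ and $q$ large, this is at most $C|z|^{-1/16}R^{-2\theta}$. For general $F$ we sum over $R=1,2,4,\dots$.
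\end{proof}

\section{Linear growth}

The transpose of $A$ is $A'=S-\PP M'\nabla$, acting in $L^{p'}_\sigma$ with the domain of $S$. Both $A$ and $A'$ are lower order perturbations of $S$, so they obey the estimate of Proposition \ref{stokes} for large $z\in\Sigma$. Fix $p$ and $\Lambda>\max\{\lambda_p,0\}$. For small $\kappa$ there is then a contour $\Gamma\subset\Sigma$ with the spectrum of $A$ on its left. It consists of two rays leaving $\Lambda$ at angles $\pm\vartheta$, with $\vartheta$ slightly larger than $\pi/2$. On $\Gamma$ the operator $K_z=(z-A)^{-1}\PP\nabla\cdot$ has $L^p$ norm at most $C|z|^{-1/2}$, and
\begin{equation}\label{contour}
K(t)=\frac1{2\pi i}\int_\Gamma e^{zt}K_z\,dz,\qquad \|K(t)\|_{L^p\to L^p}\le Ct^{-1/2}e^{\Lambda t}.
\end{equation}
The resolvent identities give
\begin{equation}\label{resid}
K_z=G_z+G_zMK_z=G_z+K_zMG_z .
\end{equation}
Hence $I-G_zM$ is invertible on the space of all $L^p$ vector fields. Its inverse $I+K_zM$ is bounded uniformly on $\Gamma$.

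\subsection{Growth of a vortex}

Define
\[
m(t)=\sup_{y\in\Omega_r}\|e^{tA}\phi_y\|_\infty .
\]
This function is locally bounded, because the $\phi_y$ form a bounded set in the domain of $A$ in each $L^q_\sigma$.

\begin{proposition}\label{vortex}
Suppose that $\lambda_p>0$. Then $\lambda_q=\lambda_p$ for all $1<q<\infty$. For every small $r$ there are $j<l$ such that $t^{-1}\log m(t)\to\lambda_p$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Analytic smoothing and repeated Sobolev embedding show that $e^A$ maps $L^q_\sigma$ to $L^\infty$. Hence $\limsup t^{-1}\log m(t)\le\lambda_q$ for every $q$. We shall prove that
\begin{equation}\label{liminf}
\liminf t^{-1}\log m(t)\ge\lambda_p .
\end{equation}
This gives $\lambda_q\ge\lambda_p>0$, and exchanging $p$ and $q$ gives equality.

For a scalar function $g\in L^p(\Omega_r)$ let
\[
W(t)g=\int_{\Omega_r}e^{tA}\phi_y\,g(y)\,dy=K(t)Jg,\qquad Jg=\Phi*(1_{\Omega_r}g).
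\]

\emph{Step 1: the norm of $W(t)$ on $L^p$ is at least $ce^{\lambda_pt}$.} Choose a point $\mu$ in the spectrum of $A'$ with $\re\mu=\lambda_p$. It is a boundary point of the spectrum, so there are $\psi_k$ with $\|\psi_k\|_{p'}=1$ and $(A'-\mu)\psi_k\to0$. They are bounded in $W^{2,p'}$. Since $\mu-S$ is invertible and $(\mu-S)\psi_k+\PP M'\nabla\psi_k\to0$, we have $\|\nabla\psi_k\|_{p'}\ge c$ for large $k$.

The extension of $\psi_k$ by zero is a divergence free $W^{1,p'}$ field. By the boundedness of the Riesz transforms, its gradient is controlled by its vorticity. So, along a subsequence, there are fixed $j<l$ such that $\varpi_k=\partial_l(\psi_k)_j-\partial_j(\psi_k)_l$ satisfies $\|\varpi_k\|_{p'}\ge c$. Now
\[
(\phi_y,\psi_k)=-\int\chi_r(x-y)\varpi_k(x)\,dx .
\]
The functions $\varpi_k$ are bounded in $W^{1,p'}(\Omega)$. Hence the right side differs from $-\varpi_k(y)$ by $O(r)$ in $L^{p'}(\Omega_r)$. By the trace inequality, the norm of $\varpi_k$ in $L^{p'}(\Omega\setminus\Omega_r)$ is $O(r^{1/p'})$. Thus, for all small $r$, the function $y\mapsto(\phi_y,\psi_k)$ has norm at least $c/2$ in $L^{p'}(\Omega_r)$. Finally,
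\[
(W(t)'\psi_k)(y)=(\phi_y,e^{tA'}\psi_k),
\]
and $e^{tA'}\psi_k-e^{\mu t}\psi_k\to0$ for each $t$. This proves the claim.

The kernel of $W(t)$ is $(e^{tA}\phi_y)(x)$, which is bounded by $m(t)$. If $\Omega$ has finite volume, \eqref{liminf} follows at once. Assume from now on that it does not.

\emph{Step 2: a commutator estimate.} Let $H_\xi$ denote multiplication by $e^{i\xi\cdot x}$. For a bounded $F$ with support of finite measure,
\[
([H_\xi,G_z]F)(x)=G_z\big((e^{i\xi\cdot x}-H_\xi)F\big)(x).
\]
Since $|e^{i\xi\cdot x}-e^{i\xi\cdot y}|\le2|\xi|^\theta|x-y|^\theta$, Lemma \ref{point} bounds this by $C|\xi|^\theta\|F\|_\infty$. The commutator is also uniformly bounded on $L^{p_0}$ for $1<p_0<p$. By the Riesz-Thorin theorem its norm on $L^p$ is at most $C|\xi|^\sigma$, where $\sigma=\theta(1-p_0/p)$. From \eqref{resid},
\[
[H_\xi,K_z]=(I+K_zM)[H_\xi,G_z](I+MK_z).
\]
Also $[H_\xi,J]$ has norm at most $C\min\{1,|\xi|\}$. Using \eqref{contour} with $\Lambda=\lambda_p+\eta$, $\eta>0$, we obtain
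\begin{equation}\label{comm}
\|[H_\xi,W(t)]\|_{L^p\to L^p}\le C_\eta|\xi|^\sigma e^{(\lambda_p+\eta)t},\qquad t\ge1 .
\end{equation}

\emph{Step 3: truncation of the kernel.} Take $\zeta\in C_c^\infty(\R^n)$ with $\zeta(0)=1$, and write $\zeta(x)=\int e^{i\xi\cdot x}\hat\zeta(\xi)\,d\xi$. For $L\ge1$ the operator
\[
W_L(t)=\int\hat\zeta(\xi)\,H_{\xi/L}W(t)H_{-\xi/L}\,d\xi
\]
has kernel $\zeta((x-y)/L)\,(e^{tA}\phi_y)(x)$. By Schur's test its norm is at most $CL^nm(t)$. We estimate $W_L(t)-W(t)$ by \eqref{comm}, and conclude from Step 1 that
\[
ce^{\lambda_pt}\le CL^nm(t)+C_\eta L^{-\sigma}e^{(\lambda_p+\eta)t}.
\]
Choose $L=e^{2\eta t/\sigma}$. For large $t$ we get $m(t)\ge ce^{(\lambda_p-2n\eta/\sigma)t}$. Since $\sigma$ does not depend on $\eta$, \eqref{liminf} follows.
\end{proof}

In particular, the number $\lambda=\max\{\lambda_p,0\}$ never depends on $p$.

\subsection{Estimates in $L^\infty$}

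\begin{proposition}\label{sup}
For every $\Lambda>\lambda$, every $F\in L^2\cap L^\infty$ and every $t>0$,
\[
\|K(t)F\|_{C^{1/4}}\le C_\Lambda\,t^{-15/16}e^{\Lambda t}\|F\|_\infty .
\]
\end{proposition}

\begin{proof}
Fix $q\ge4n$ with $q\theta>n$, and take the contour $\Gamma$ for $L^q$. For $z\in\Gamma$ let $u=K_zF\in L^q$. Then $u=G_z(F+Mu)$. So $u$ is bounded, by \eqref{holder}, and Lemma \ref{point} gives
\begin{equation}\label{apriori}
\|u\|_{C^{1/4}}\le C|z|^{-1/16}\big(\|F\|_\infty+\|u\|_\infty\big).
\end{equation}
We must remove the last term.

Let $x_0\in\Omega$ and $L\ge1$. Let $0\le\zeta\le1$ equal one on $B(x_0,L)$, vanish outside $B(x_0,2L)$, and have Lipschitz constant $1/L$. Then
\begin{equation}\label{cut}
(I-G_zM)(\zeta u)=\zeta G_zF+[\zeta,G_z]Mu .
\end{equation}
Considering the cases $|x-x_0|\le4L$ and $|x-x_0|>4L$ separately, we find that
\[
\sup_y\jb{x-y}^{-\theta}|\zeta(x)-\zeta(y)|\le C(L+|x-x_0|)^{-\theta}.
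\]
By Lemma \ref{point}, the last term in \eqref{cut} is therefore bounded pointwise by $C(L+|x-x_0|)^{-\theta}\|u\|_\infty$. Since $q\theta>n$, its $L^q$ norm is at most $CL^{n/q-\theta}\|u\|_\infty$. The same lemma gives $|G_zF|\le C\|F\|_\infty$. Inverting $I-G_zM$ on $L^q$, we obtain
\[
\|u\|_{L^q(B(x_0,1))}\le CL^{n/q}\|F\|_\infty+CL^{n/q-\theta}\|u\|_\infty,
\]
uniformly in $x_0$ and $z$. On the other hand, for $0<h<1$,
\[
\|u\|_\infty\le h^{1/4}\|u\|_{C^{1/4}}+Ch^{-n/q}\sup_{x_0}\|u\|_{L^q(B(x_0,1))}.
\]
Insert \eqref{apriori} and the preceding bound. Choosing first $h$ small and then $L$ large, we get $\|u\|_\infty\le C\|F\|_\infty$. Thus $\|K_zF\|_{C^{1/4}}\le C|z|^{-1/16}\|F\|_\infty$ on $\Gamma$, and \eqref{contour} gives the proposition.
\end{proof}

\section{Bootstrap argument}

The next lemma is the usual quadratic estimate, as in \cite{Hen,FPS}, written backward from the final time.

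\begin{lemma}\label{boot}
Let $2\beta>\lambda$. There are $\delta_0,C_1>0$, independent of $T$, with the following property. If $v_0\in\Cs$, $\delta\le\delta_0$ and
\begin{equation}\label{hyp}
\|e^{tA}v_0\|_\infty\le\delta e^{-\beta(T-t)},\qquad 0\le t\le T,
\end{equation}
then \eqref{mild} has a regular solution on $[0,T]$, and
\[
\|v(t)-e^{tA}v_0\|_\infty\le C_1\delta^2e^{-2\beta(T-t)} .
\]
\end{lemma}

\begin{proof}
Choose $\Lambda\in(\lambda,2\beta)$. Suppose that $v(s)\in L^2$ and $\|v(s)\|_\infty\le2\delta e^{-\beta(T-s)}$. By Proposition \ref{sup}, the integral in \eqref{mild} is bounded in $L^\infty$ by
\[
4C_\Lambda\delta^2e^{-2\beta(T-t)}\int_0^\infty s^{-15/16}e^{(\Lambda-2\beta)s}\,ds=:C_1\delta^2e^{-2\beta(T-t)} .
\]
If $C_1\delta\le1$, it follows that all Picard iterates of \eqref{mild} obey the bound $2\delta e^{-\beta(T-t)}$. By \eqref{contour}, the $L^p$ norms $d_k(t)$ of their successive differences satisfy
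\[
d_{k+1}(t)\le C_{p,T}\int_0^t(t-s)^{-1/2}d_k(s)\,ds .
\]
So the iterates converge in $C([0,T];L^p_\sigma)$ for each $p$, and the bounds pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{vortex} gives the first assertion. Fix $r$, $j$ and $l$ as in that proposition, and put $\beta=3\lambda/4$. For large $T$ choose $y\in\Omega_r$ so that $u(t)=e^{tA}\phi_y$ satisfies $\|u(T)\|_\infty\ge m(T)/2$. Let $t_*$ be a point of $[0,T]$ where the continuous function $e^{-\beta t}\|u(t)\|_\infty$ is largest, and put $N=\|u(t_*)\|_\infty$. Then
\begin{equation}\label{record}
\|u(t)\|_\infty\le Ne^{-\beta(t_*-t)},\qquad 0\le t\le t_*,
\end{equation}
and $\frac12e^{-\beta(T-t_*)}m(T)\le N\le m(t_*)$. We know that $\log m(T)=\lambda T+o(T)$, and that $\log m(t)\le\lambda t+o(T)$ uniformly for $t\le T$. Hence $(\lambda-\beta)(T-t_*)\le o(T)$, and so
\begin{equation}\label{time}
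t_*=T+o(T),\qquad \log N=\lambda T+o(T).
\end{equation}

Next we show that $u(t_*)$ is of size $N$ on a ball of fixed radius. With $G(t)=e^{tS}\PP\nabla\cdot$ we have
\[
u(t_*)=G(t_*)\Phi(\cdot-y)+\int_0^{t_*}G(t_*-s)Mu(s)\,ds .
\]
Apply Proposition \ref{sup} to the zero flow, with $\Lambda=\beta/2$. By \eqref{record},
\[
\|u(t_*)\|_{C^{1/4}}\le Ce^{\beta t_*/2}+CN\le CN ,
\]
where we used $N\ge e^{\beta t_*}\|\phi\|_\infty$. So there is $\rho>0$, independent of $T$, such that $a\cdot u(t_*)\ge N/2$ on some ball of radius $\rho$, for some unit vector $a$. This ball lies in $\Omega$, since $u$ vanishes outside $\Omega$.

Now fix $\delta=\min\{\delta_0,1/(4C_1)\}$ and put $\epsilon=\delta/N$. By \eqref{record}, the data $\epsilon\phi_y$ satisfy \eqref{hyp} on $[0,t_*]$. The solution $v$ is therefore regular there, and on our ball
\[
a\cdot v(t_*)\ge\delta/2-C_1\delta^2\ge\delta/4 .
\]
By \eqref{time}, $\epsilon\to0$ and $\lambda t_*/\log(1/\epsilon)\to1$ as $T\to\infty$.
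\end{proof}

\section{Arbitrary domain}

In this section we prove Theorem \ref{general}. Let $V$ be the closure of $\Cs$ in $W^{1,2}$, and define $A$ by $(Av,\psi)=-(\nabla v+Mv,\nabla\psi)$ for $v,\psi\in V$. This form is continuous on $V$ and satisfies G\aa rding's inequality. By the theory of sectorial forms \cite[Chapter 1]{Ouh}, $e^{tA}$ is an analytic semigroup on $V'$, $L^2_\sigma$ and $V$. For $t\le1$ its norm is $O(t^{-1/2})$ from $V'$ to $L^2_\sigma$ and from $L^2_\sigma$ to $V$.

Put $\lambda=\lambda_2$, $\beta=3\lambda/4$ and $X=L^2_\sigma\cap L^4$. For $n\le3$ we have $\|u\|_4\le C\|u\|_2^{1/4}\|u\|_V^{3/4}$ on any open set. Hence
\[
\|K(t)(v\otimes w)\|_X\le Ct^{-7/8}e^{5\lambda t/4}\|v\|_X\|w\|_X .
\]
The iteration in Lemma \ref{boot} is then a contraction in $C([0,T];X)$ with the weight $e^{\beta(T-t)}$. So that lemma holds with $X$ in place of $L^\infty$.

Suppose that, for arbitrarily large $T$, we have a real solution $u$ of $\partial_tu=Au$ on $[-T-1,0]$ with
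\begin{equation}\label{back}
\|u(0)\|_2=1,\qquad\|u(t)\|_2\le Ce^{\beta t},
\end{equation}
where $C$ does not depend on $T$. Then $\|u(t)\|_V\le C'e^{\beta t}$ on $[-T,0]$. Choose $v_0\in\Cs$ so close to $\delta u(-T)$ in $V$ that
\[
\|e^{tA}v_0-\delta u(t-T)\|_V\le\delta^2e^{-\beta T},\qquad 0\le t\le T.
\]
For small $\delta$, Lemma \ref{boot} gives a solution with
\begin{equation}\label{close}
\|v(0)\|_V\le C\delta e^{-\beta T},\qquad\|v(T)-\delta u(0)\|_2\le C\delta^2 .
\end{equation}
Fixing $\delta$ small, we obtain (i). If $u(0)$ does not depend on $T$, we also obtain (ii), by choosing $\psi\in\Cs$ with $(u(0),\psi)=1$. It remains to construct $u$.

\subsection{The general case}
The spectral radius of $e^{\tau A}$ is $e^{\lambda\tau}$. So there is a real unit vector $g$ with $\|e^{\tau A}g\|_2\ge e^{\lambda\tau}/2$. Let $t_*$ maximize $e^{-\beta t}\|e^{tA}g\|_2$ on $[0,\tau]$. The maximum tends to infinity with $\tau$, and therefore so does $t_*$. The function $u(t)=e^{(t+t_*)A}g/\|e^{t_*A}g\|_2$ satisfies \eqref{back} with $T=t_*-1$.

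\subsection{The periodic case}
Choose a parallelepiped $Q$ whose translates by $\mathcal L$ tile a set containing $\Omega$. Extend $\cR=e^A\PP$ by zero to an operator on $L^2(Q+\mathcal L)$. It commutes with $\mathcal L$. After a Fourier transform over $\mathcal L$ it becomes multiplication by a measurable family $\cR_\xi$ of operators on $L^2(Q)$.

Let $P_h$ be the finite rank projection that averages over the cells of a subdivision of $Q$ of mesh $h$. We let it act on every translate of $Q$. Both $\cR$ and $\cR^*$ map $L^2$ boundedly into $W^{1,2}$, so Poincar\'e's inequality gives $\|\cR-P_h\cR P_h\|\le Ch$. The same bound then holds for almost every $\cR_\xi$. Consequently the essential range $\mathcal E$ of $\xi\mapsto\cR_\xi$ is a norm compact set of compact operators, and it contains almost every $\cR_\xi$.

Some $\cR_\circ\in\mathcal E$ has an eigenvalue $z_\circ$ with $|z_\circ|\ge e^\lambda$. For otherwise, by compactness, the resolvents of the members of $\mathcal E$ would be uniformly bounded on the circle $|z|=e^\lambda$, although $\cR$ has spectrum there. Let $g$ be an eigenvector for $z_\circ$. Let $\mathcal C$ be a small circle around $z_\circ$ that lies in $|z|>e^\beta$ and avoids the spectrum of $\cR_\circ$. The set $Z$ of those $\xi$ for which $\cR_\xi$ is sufficiently close to $\cR_\circ$ has positive measure. Define $g_k$, for $k\ge0$, by
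\[
\hat g_k(\xi)=\frac{1_Z(\xi)}{2\pi i}\oint_{\mathcal C} z^{-k}(z-\cR_\xi)^{-1}g\,dz .
\]
Then $g_k=\cR g_{k+1}$ and $\|g_k\|_2\le Ce^{-\beta k}$. Moreover $g_0\ne0$, because $\hat g_0$ is close to $g$ on $Z$. Thus $u(t)=e^{(t+k)A}g_k$, $t\ge-k$, defines a solution on $(-\infty,0]$. A multiple of its real or imaginary part satisfies \eqref{back} for all $T$. This completes the proof of Theorem \ref{general}.

\section{Stability on logarithmic time scales}\label{stab}

The same estimates show that Theorem \ref{main} is sharp.

\begin{theorem}\label{sharp}
Let $\Omega$ be standard, $n<q<\infty$ and $\Lambda>\lambda=\max\{\lambda_2,0\}$. There are $c,C>0$ such that, if $v_0\in\Cs$ and $\|v_0\|_{2,q}\le\epsilon$, then the solution is regular and satisfies $\|v(t)\|_\infty\le C\epsilon e^{\Lambda t}$ for as long as $\epsilon e^{\Lambda t}\le c$.
\end{theorem}

\begin{proof}
The semigroup has growth bound $\lambda_q\le\lambda$ on the domain of $A$ in $L^q_\sigma$, which is embedded in $L^\infty$. Hence $\|e^{tA}v_0\|_\infty\le C\epsilon e^{\Lambda t}$. Apply Lemma \ref{boot} with $\beta=\Lambda$ and $\delta=C\epsilon e^{\Lambda T}$.
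\end{proof}

If $\lambda>0$, no such perturbation reaches a fixed amplitude before the time $(\lambda^{-1}-o(1))\log(1/\epsilon)$. If $\lambda=0$, none does so in time $O(\log(1/\epsilon))$. On a standard domain, spectral instability is therefore \emph{equivalent} to pointwise escape in logarithmic time.

\begin{remark}
The proof of Theorem \ref{main} uses the domain only through Proposition \ref{stokes}, Lemma \ref{tail} and the uniform smoothness of the boundary. We have not proved pointwise instability for nonperiodic flows in general domains, for instance in a three dimensional layer. There Theorem \ref{general} gives instability only in the energy norm. Nor have we treated arbitrary open sets in dimension $n\ge4$.
\end{remark}

\end{document}
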